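\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\nr}{\mathrm n}
\newcommand{\fr}{\mathrm f}
\newcommand{\one}{\mathbf 1}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[The mean-field limit from correlated data]{The mean-field limit from correlated initial data: entropy estimates up to the planar Coulomb singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Newton's equations for $N$ particles on the torus $\T^d$, $d\ge2$, with an odd pair force bounded by $C/|x|$, without cut-off or noise. This class contains the planar Coulomb and gravitational forces. We show that the relative entropy estimate of Jabin and Wang for bounded forces remains true, up to an additive $\log N$, once a set of initial data of probability $\exp(-N^\theta)$ is removed, for any $\theta<1/10$. The mean-field limit and the propagation of chaos follow, as long as the Vlasov solution is regular, for all initial laws at relative entropy $o(N^\theta)$ from the product law. Bound groups of particles are controlled by a maximum principle for ordered velocities, which needs no sign condition and no potential.
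\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Plasmas and stellar systems consist of very many bodies acting on each other at long range. In practice their trajectories are replaced by a density in phase space, which is transported by the averaged force according to the Vlasov equation. To justify this replacement is the problem of the mean-field limit. In the formulation of Kac \cite{Kac}, one has to show that particles which are asymptotically independent at the initial time remain so. They are not required to be exactly independent, and they usually are not: conserved quantities, sampling constraints and the previous evolution all create correlations.

For Lipschitz forces the problem was solved in \cite{BH,Dob}, for every sequence of initial configurations. Singular forces are much harder because of close encounters. Forces of size $|x|^{-\alpha}$ with $\alpha<1$ were treated in \cite{HJ1,HJ2} under conditions on the initial spacing of the particles. The three-dimensional Coulomb force was reached with an $N$-dependent cut-off in \cite{LP,FP}, and monokinetic data for repulsive Coulomb and Riesz forces are covered by \cite{Ser}. For recent results with velocity noise we refer to \cite{FW,NN}.

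For independent initial data there has lately been great progress without cut-off or noise. The duality method of \cite{BDJ} handles square-integrable forces. Duerinckx and Jabin extended it in \cite{DJ1} to the planar Coulomb force of either sign, and they identified the limit of the likelihood ratio in \cite{DJ2}. He and Lin \cite{HL1,HL2} proved the limit in three dimensions for short times, with a polynomially small probability of failure.

Much less is known about correlated data. The natural measure of correlation is the relative entropy of the $N$-particle law with respect to the product law. For bounded forces, Jabin and Wang \cite{JW} proved that it grows at most by a constant factor, up to an additive constant. Their argument rests on an exponential moment which is in general infinite for unbounded forces. The results above do not fill this gap. A law at relative entropy $N^\theta$ can live on a set of product measure $\exp(-N^\theta)$, so estimates with polynomial probability say nothing about it. Under such a law, a number of particles growing like a power of $N$ may form tight groups, and a pair may come within a distance $\exp(-cN^\theta)$. If the force is attractive, it may stay there.

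The aim of this work is to prove entropic stability for all odd forces bounded by $C/|x|$, in the range of entropies $N^\theta$ with $\theta<1/10$. To our knowledge, no published result covers initial laws of polynomially large entropy for the deterministic planar Coulomb or gravitational system. We do not reach the whole range $o(N)$ which is available for bounded forces, and we do not claim that $1/10$ is optimal. For independent data we recover the planar limit of \cite{DJ1} by a short trajectory argument, with a stretched exponential probability of failure.

Section \ref{sec-tools} introduces the model and recalls the relative entropy method. In Section \ref{sec-mf} we prove an exponential tail bound for the entropy production. As in \cite{Hau,HJ2,CCH}, we split the force into near and far parts and propagate a measure of the deviation from the mean field together with the minimal inter-particle distance. Section \ref{sec-group} contains the main new ingredient, a deterministic bound on the velocity changes inside an isolated group. Section \ref{sec-chaos} gives the estimates on independent samples used in Section \ref{sec-mf} and deduces the propagation of chaos for correlated data.

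\section{The relative entropy approach}\label{sec-tools}

\subsection{The particle model}
Let $\T^d=\R^d/\mathbb Z^d$ with $d\ge2$. We write $|x|$ for the distance to the origin in $\T^d$, and $\jap v=(1+|v|^2)^{1/2}$. The particles $Z_i=(X_i,V_i)\in\T^d\times\R^d$ solve
\begin{equation}\label{newton}
\dot X_i=V_i,\qquad \dot V_i=F_i:=\frac1N\sum_{j\ne i}K(X_i-X_j),\qquad i=1,\dots,N,
\end{equation}
where $K$ is $C^1$ away from the origin. We set $Z=(Z_1,\dots,Z_N)$ and
\[
\mu_N(t)=\frac1N\sum_i\delta_{Z_i(t)},\qquad \eta(t)=\min_{i\neq j}|X_i(t)-X_j(t)|.
\]
A solution can be continued as long as $\eta$ stays bounded below. The flow is injective and preserves Lebesgue measure on the open set of data for which it exists. The expected limit of $\mu_N$ is the solution of
\begin{equation}\label{vlasov}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho,\qquad \rho=\int f\,dv .
\end{equation}

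\subsection{Basic tools in entropy and concentration}
\begin{definition}
The relative entropy of two probability densities is $\HH(F|G)=\int F\log(F/G)$. It is not divided by $N$. We denote by $d_1$ the Wasserstein distance of order one, and $d_{TV}(F,G)=\sup_\Sigma|F(\Sigma)-G(\Sigma)|$.
\end{definition}

We use the standard inequalities
\begin{equation}\label{gibbs}
\int\varphi F\le\HH(F|G)+\log\int e^\varphi G,\qquad
F(\Sigma)\le\frac{\HH(F|G)+\log2}{\log(1/G(\Sigma))}.
\end{equation}
Decomposing $F$ on a set $\Sigma$ and its complement gives, for the conditioned law,
\begin{equation}\label{cond}
\HH\big(F(\cdot\,|\,\Sigma)\,\big|\,G\big)\le\frac{\HH(F|G)+\log2}{F(\Sigma)}.
\end{equation}
If $F$ is a symmetric law of $N$ particles with $k$-particle marginal $F^k$, then superadditivity and Pinsker's inequality give (see for instance \cite{HM})
\begin{equation}\label{pinsker}
d_{TV}(F^k,f^{\otimes k})^2\le\frac kN\,\HH(F|f^{\otimes N}).
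\end{equation}

We also need two concentration results. The first is due to Gin\'e, Lata\l a and Zinn \cite{GLZ}; see \cite{HRB} for this form. Let $\omega_1,\dots,\omega_N$ be iid, and let $h$ be a bounded symmetric kernel with $\EE h(\omega,\omega_1)=0$ for every $\omega$. There is a universal $C_0$ such that, for every $y>0$, with probability at least $1-C_0e^{-y}$,
\begin{multline}\label{glz}
\Big|\sum_{i<j}h(\omega_i,\omega_j)\Big|\le C_0\Big(N\|h\|_{L^2}\,y^{1/2}+N\|h\|_{L^2\to L^2}\,y\\
+N^{1/2}\sup_\omega\|h(\omega,\cdot)\|_{L^2}\,y^{3/2}+\|h\|_\infty\,y^2\Big).
\end{multline}
The second is \cite[Theorem 2]{FG}. If a law $f$ on $\R^D$, $D\geq3$, satisfies $\int e^{\kappa|z|^2}f<\infty$ for some $\kappa>0$, then the empirical measure $\mu_N$ of an iid sample satisfies
\begin{equation}\label{fg}
\PP\big(d_1(\mu_N,f)\ge y\big)\le Ce^{-cNy^D},\qquad 0<y\le1,
\end{equation}
with constants depending only on $D$, $\kappa$ and that integral.

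\subsection{A quick review of the Jabin--Wang argument}
Let $f>0$ solve \eqref{vlasov}, and put
\[
g=\log f,\qquad a=\nabla_vg,\qquad \PP_t=f_t^{\otimes N}.
\]
Along a solution of \eqref{newton}, the \emph{entropy production} between times $s$ and $t$ is
\[
Y_s(t)=\sum_i\big[g(s,Z_i(s))-g(t,Z_i(t))\big].
\]
By \eqref{vlasov},
\begin{equation}\label{ydot}
\frac{d}{dt}Y_s(t)=-\sum_ia(t,Z_i)\cdot\big(F_i-E(t,X_i)\big).
\end{equation}
Since $f_s^{\otimes N}(Z(s))=e^{Y_s(t)}f_t^{\otimes N}(Z(t))$, conservation of volume has two consequences. First, if $Z(s)$ has law $\PP_s$, then for every Borel set $\Sigma$,
\begin{equation}\label{liouville}
\PP_s\big(\text{no collision on }[s,t],\ Y_s(t)\le H,\ Z(t)\in\Sigma\big)\le e^H\,\PP_t(\Sigma).
\end{equation}
Second, if the initial law $F_N(0)$ is carried by data without collision on $[0,t]$, then
\begin{equation}\label{entid}
\HH(F_N(t)|f_t^{\otimes N})=\HH(F_N(0)|f_0^{\otimes N})+\int Y_0(t)\,dF_N(0).
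\end{equation}

For bounded $K$, it is shown in \cite{JW} that the right-hand side of \eqref{ydot} has an exponential moment under $\PP_t$, uniformly in $N$. Then \eqref{gibbs}, \eqref{entid} and Gronwall's lemma conclude. For $|K|\sim1/|x|$, a pair at distance $r$ may contribute $1/(Nr)$ to \eqref{ydot}, and this moment diverges. We shall therefore integrate the near part of \eqref{ydot} along the true trajectories before estimating it.

\section{Mean-Field Limit for Coulomb-Type Forces}\label{sec-mf}

We assume that the force satisfies
\begin{equation}\label{hypK}
K\in C^1(\T^d\setminus\{0\};\R^d),\qquad K(-x)=-K(x),\qquad |K(x)|\le\frac C{|x|}.
\end{equation}
No bound on $\nabla K$ is required. We consider a solution $f>0$ of \eqref{vlasov}, of class $C^2$ on $[0,T]\times\T^d\times\R^d$ and of unit mass, such that for some $c_0>0$
\begin{equation}\label{hypf}
f\le Ce^{-c_0|v|^2},\qquad|\nabla_xg|\le C\jap v^2,\qquad|a|+|\nabla_{x,v}a|\le C\jap v .
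\end{equation}
Then $\rho$ is continuous and positive, hence bounded above and below, and $E$ is bounded. Differentiating the equation for $g$ in $v$ gives
\begin{equation}\label{dta}
|\partial_ta|\le C\jap v^2 .
\end{equation}
In what follows, constants may depend on $d$, $T$, $K$, $f$ and the exponent $\theta$ below. They do not depend on $N$, $H$ or time, and $N$ is always large enough.

\begin{theorem}\label{main}
Assume \eqref{hypK} and \eqref{hypf}, and let $0<\theta<1/10$. There is a constant $C_*$ such that the following holds for all large $N$ and all $H\in[\log N,N^\theta]$. Let $\GG(H)$ be the set of initial configurations for which the solution of \eqref{newton} has no collision on $[0,T]$ and satisfies, for all $t\in[0,T]$,
\[
|Y_0(t)|\le C_*H,\qquad \eta(t)\ge e^{-C_*H},\qquad d_1(\mu_N(t),f_t)\le C_*\Big(\frac HN\Big)^{\frac1{2d}}.
\]
Then $\PP_0(\GG(H))\ge1-e^{-H}$.
\end{theorem}

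\begin{remark}
For $d=2$, assumption \eqref{hypK} covers the periodic Coulomb force of either sign. Assumption \eqref{hypf} is of the same kind as the one in \cite{DJ2}. It holds for a smooth solution with a smooth field if $f_0=\exp(-|v|^2/2+\varphi)$, where $\varphi$ and its first two derivatives are bounded. Indeed, the characteristics then have bounded first and second derivatives and change velocities by a bounded amount. There is no smallness condition on $T$.
\end{remark}

We now introduce the scales used in the rest of the paper. Fix $\theta'\in(\theta,1/10)$, let $\log N\le H\le N^{\theta'}$, and set
\[
\tau=N^{5\theta'-1},\qquad \ell=H/N .
\]
Then
\begin{equation}\label{scales}
H^5\le N\tau,\qquad N\tau^2\to0,\qquad \ell\ll\tau,\qquad \tau H^2\log N\to0 .
\end{equation}
We split the force into $K^\nr=K\one_{|x|\le\ell}$ and $K^\fr=K-K^\nr$, and accordingly $F_i=F_i^\nr+F_i^\fr$. The right-hand side of \eqref{ydot} is then $-Q^\nr-Q^\fr$, where
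\[
Q^\nr=\sum_ia(t,Z_i)\cdot F_i^\nr,\qquad Q^\fr=\sum_ia(t,Z_i)\cdot\big(F_i^\fr-E(t,X_i)\big).
\]

For a configuration $(x_i,v_i)_{i\le N}$, write $x_{ij}=x_i-x_j$, $v_{ij}=v_i-v_j$ and
\[
b_{ij}=\min_{0\le r\le\tau}|x_{ij}+rv_{ij}| .
\]
Two labels are \emph{linked} if $b_{ij}\le\tau$. The connected components of this graph, singletons included, are called \emph{groups}. The \emph{weight} of a set $A$ of labels is
\[
W(A)=\sum_{i\in A}\jap{v_i}^2\ge\#A .
\]
Adding distances along a chain of links shows that the positions of a group have diameter at most $3W(A)\tau$. A pair is \emph{critical} if
\[
b_{ij}\le1/N,\qquad\text{or if}\qquad b_{ij}\le2\ell\ \text{ and }\ |v_{ij}|\le1/H .
\]
A group is critical if it contains a critical pair. Finally we set
\[
\psi_{ij}=(\jap{v_i}+\jap{v_j})\log\frac{4\ell}{b_{ij}}\,\one_{\{1/N<b_{ij}\le2\ell\}} .
\]

Given a constant $C_1$, let $\Omega_t^\fr$ be the set of configurations such that
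\begin{equation}\label{omf}
\max_i\frac1N\sum_{j\ne i}|K^\fr(x_{ij})|\le C_1,\qquad|Q^\fr|\le C_1H .
\end{equation}
Let $\Omega_t^\nr$ be the set of configurations whose empirical measure is within $d_1$-distance $C_1(H/N)^{1/2d}$ of $f_t$, and whose groups $A$ satisfy
\begin{equation}\label{omn}
\max_AW(A)\le C_1H,\qquad\sum_{A\text{ critical}}W(A)^5\le C_1N\tau,\qquad\sum_{i<j}\psi_{ij}\le C_1NH\tau .
\end{equation}
Propositions \ref{prop-far} and \ref{prop-near}, which involve no dynamics, show that we can fix $C_1$ so that
\begin{equation}\label{static}
\PP_t\big((\Omega_t^\fr)^c\big)\le e^{-20H},\qquad\PP_t\big((\Omega_t^\nr)^c\big)\le e^{-20H},\qquad t\in[0,T].
\end{equation}
We also use Theorem \ref{thm-group}, whose proof is postponed in order to show the global argument first.

\begin{proof}[Proof of Theorem \ref{main}]
There are three steps.
\begin{itemize}
\item In Step A, we show that a configuration of $\Omega^\nr$ produces entropy at most $CH\tau$ in time $\tau$, provided that $\eta\ge e^{-10H}$.
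\item In Step B, we propagate the bounds $|Y_s|<H$ and $\eta>e^{-10H}$ together on an interval of fixed length.
\item In Step C, we iterate up to time $T$.
\end{itemize}

\medskip
\textbf{Step A.-} Consider a solution on $[s,s']$, with $s'\le s+\tau$, such that $Z(s)=(x_i,v_i)_i\in\Omega^\nr_s$ and $\eta\ge e^{-10H}$. Assume also that the set of times at which $Z(t)\notin\Omega_t^\fr$ has measure at most $N^{-4}$. We claim that, for $t\in[s,s']$,
\begin{equation}\label{stepA}
\max_i|V_i(t)-v_i|\le CN^{-1/4},\qquad|Y_s(t)|\le CH\tau .
\end{equation}
Write
\[
\xi_i(t)=\int_s^tF_i^\nr,\qquad\zeta_i(t)=\int_s^tF_i^\fr,\qquad R_i(t)=X_i(t)-x_i-(t-s)v_i .
\]
Since $|F_i^\fr|\le C/\ell\le CN$ at all times, \eqref{omf} gives
\begin{equation}\label{zeta}
\int_s^{s'}|\dot\zeta_i|\le C_2\tau .
\end{equation}

As long as $\max_i|R_i|\le\tau/4$, unlinked particles stay at distance at least $\tau/2>\ell$. The near force then acts only inside the groups formed at time $s$, and Theorem \ref{thm-group} applies to each of them. It gives
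\[
|\xi_i|\le CH^{5/2}N^{-1/2}\le CN^{-1/4},
\]
so that $|R_i|\le CN^{-1/4}\tau$. By continuity these bounds hold on all of $[s,s']$, which proves the first part of \eqref{stepA}. In particular, all speeds are at most $C\sqrt H$.

It follows that $|Q^\fr|\le CN^2$ at all times, so that $\int_s^{s'}|Q^\fr|\le CH\tau$ by \eqref{omf}. By Theorem \ref{thm-group} and \eqref{omn}, the critical groups contribute to $\int_s^tQ^\nr$ at most
\[
\frac{CH}N\sum_{A\text{ critical}}W(A)^5\le CH\tau .
\]

Now let $A$ be a group which is not critical, and put $\bar x_{ij}(t)=x_{ij}+(t-s)v_{ij}$. For $i\neq j$ in $A$ we have $|\bar x_{ij}|\ge b_{ij}>1/N$. As long as $|R_i|\le1/(4N)$ on $A$, we therefore have $|X_i-X_j|\ge|\bar x_{ij}|/2$. The near force between $i$ and $j$ can then act only when $|\bar x_{ij}|\le2\ell$, and this forces $|v_{ij}|>1/H$. Integrating along the straight line, we get for such a pair
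\begin{equation}\label{line}
\int|K^\nr(X_i-X_j)|\,dt\le C\int\frac{\one_{|\bar x_{ij}|\le2\ell}}{|\bar x_{ij}|}\,dt\le\frac C{|v_{ij}|}\log\frac{4\ell}{b_{ij}}\le CH\log N .
\end{equation}
Since $\#A\le C_1H$, this yields $|\xi_i|\le CH^2\log N/N$, and by \eqref{scales}
\[
|R_i|\le C\tau H^2\frac{\log N}N+C_2\tau^2=o(1/N).
\]
Thus \eqref{line} holds on all of $[s,s']$. Whenever the near force acts between $i$ and $j$, the same bounds give $|Z_i-Z_j|\le2|v_{ij}|$, and hence
\[
|a(t,Z_i)-a(t,Z_j)|\le C(\jap{v_i}+\jap{v_j})|v_{ij}| .
\]
Because $K^\nr$ is odd, the contribution of $A$ to $Q^\nr$ equals
\[
\frac1N\sum_{i<j\text{ in }A}K^\nr(X_i-X_j)\cdot\big(a(t,Z_i)-a(t,Z_j)\big).
\]
By \eqref{line} and \eqref{omn}, all the non-critical groups together contribute at most $\frac CN\sum_{i<j}\psi_{ij}\le CH\tau$ to $\int_s^tQ^\nr$. This proves \eqref{stepA}.

Since $d_1(f_t,f_s)\le C|t-s|$ and $d\ge2$, we also obtain
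\begin{equation}\label{d1}
d_1(\mu_N(t),f_t)\le C(H/N)^{1/2d},\qquad t\in[s,s'].
\end{equation}

\medskip
\textbf{Step B.-} Let $T_*\in(0,1]$ be a constant to be chosen. Fix $s\in[0,T)$, put $s_*=\min(s+T_*,T)$, and let $Z(s)$ have law $\PP_s$. Let $\sigma$ be the first time in $[s,s_*]$ at which $|Y_s|\ge H$ or $\eta\le e^{-10H}$, with $\sigma=s_*$ if there is none. The solution exists up to time $\sigma$, and \eqref{liouville} gives
\begin{equation}\label{transfer}
\PP_s\big(t\le\sigma,\ Z(t)\in\Sigma\big)\le e^H\PP_t(\Sigma).
\end{equation}
We discard three events, using \eqref{static}, \eqref{transfer} and Markov's inequality.
\begin{itemize}
\item[(a)] $Z(t)\notin\Omega^\nr_t$ for some $t\le\sigma$ of the form $s+m\tau$ with $m$ an integer. This has probability at most $Ne^{-19H}$.
\item[(b)] The set $\{t\le\sigma:Z(t)\notin\Omega_t^\fr\}$ has measure larger than $N^{-4}$. This has probability at most $N^4e^{-19H}$.
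\item[(c)] Either $\eta(s)\le2e^{-10H}$, or the set $\{t\le\sigma:\eta(t)\le2e^{-10H}\}$ has measure at least $e^{-10H}/N$. Since $\PP_t(\eta\le2e^{-10H})\le CN^2e^{-20H}$, this has probability at most $CN^3e^{-9H}$.
\end{itemize}
As $N\le e^H$, the total probability is at most $e^{-5H}$.

Outside these events, Step A applies on each of the successive intervals of length at most $\tau$ which make up $[s,\sigma]$. Hence
\[
|Y_s(\sigma)|\le CH(T_*+\tau),
\]
with $C$ independent of $T_*$. We fix $T_*$ so that the right-hand side is at most $H/2$. Moreover, $\eta$ is Lipschitz on $[s,\sigma]$ with constant $C\sqrt H<N$. If $\eta(\sigma)$ were equal to $e^{-10H}$, then (c) would occur.

We conclude that, with $\PP_s$-probability at least $1-e^{-5H}$, the solution exists on $[s,s_*]$ and satisfies there $|Y_s|<H$, $\eta>e^{-10H}$ and \eqref{d1}.

\medskip
\textbf{Step C.-} Now let $\log N\le H\le N^\theta$. For $0\le m<T/T_*$ set $s_m=mT_*$ and $H_m=2^mH$, so that $H_m\le N^{\theta'}$. We apply Step B at time $s_m$ with the level $H_m$.

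If its conclusion holds on the first $m$ intervals, then $Y_0(s_m)\le H_0+\dots+H_{m-1}\le H_m$. By \eqref{liouville}, the $\PP_0$-probability that it holds on these intervals and fails on the next one is at most $e^{H_m}e^{-5H_m}$. These probabilities add up to less than $e^{-H}$. The number of intervals does not depend on $N$ or $H$, so the theorem follows.
\end{proof}

A first consequence is Gaussian concentration at the scale of the central limit theorem.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, let $\varphi$ be measurable with $|\varphi|\le1$, and let $t\in[0,T]$. With $\PP_0$-probability at least $1-2e^{-H}$, the solution exists on $[0,T]$ and
\[
\Big|\int\varphi\,d\mu_N(t)-\int\varphi f_t\Big|\le C\sqrt{H/N}.
\]
\end{corollary}

\begin{proof}
By Hoeffding's inequality, the bound fails on a set of $\PP_t$-measure at most $e^{-(C_*+1)H}$ if $C$ is large. We conclude by \eqref{liouville} and Theorem \ref{main}.
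\end{proof}

\section{Velocity changes in an isolated group}\label{sec-group}

In this section we control a group of particles without any information on its internal motion. The total impulse $\int|F_i^\nr|$ cannot be used for this purpose, since a bound pair may perform exponentially many revolutions in time $\tau$. We rely on two facts only. Momentum is conserved, and two particles whose velocities stay apart exchange little of it.

\begin{theorem}\label{thm-group}
Let $A$ be a set of labels, and let $(X_i,V_i)_{i\in A}$ be curves on $[s,s']\subset[0,T]$, with $s'\le s+\tau$, such that
\[
\dot X_i=V_i=v_i+\xi_i+\zeta_i,\qquad\xi_i(t)=\frac1N\sum_{j\in A\setminus\{i\}}\int_s^tK^\nr(X_i-X_j).
\]
Assume that $\zeta_i$ is absolutely continuous, vanishes at time $s$ and satisfies \eqref{zeta}. Assume also that $W=W(A)\le C_1H$, that the initial positions have diameter at most $3W\tau$, and that all mutual distances stay at least $e^{-10H}$. Then, for $t\in[s,s']$,
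\begin{equation}\label{groupest}
\max_{i\in A}|\xi_i(t)|\le CW^2\sqrt{\frac HN},\qquad
\Big|\int_s^t\sum_{i\in A}a(r,Z_i(r))\cdot\dot\xi_i(r)\,dr\Big|\le CW^5\frac HN .
\end{equation}
\end{theorem}

\begin{proof}
Let $k=\#A\le W$, and set
\[
\gamma=C_3W\sqrt{H/N},\qquad U=\sqrt d\,W\gamma,
\]
where $C_3\ge1$ will be chosen below. By \eqref{scales}, $\tau\ll\gamma$ and $W\tau\le U\ll1$.

We may work on the interval where $\max_i|\xi_i|\le1$. We shall prove that $|\xi_i|\le U$ there, so by continuity it is the whole interval. On it, all the particles stay in a ball of radius $CW\tau\ll1$, which we identify with a ball of $\R^d$.

\medskip
\emph{Exchange of momentum across a gap.} Fix a coordinate vector $e$ and put $u_i=e\cdot(v_i+\xi_i)$. Suppose that $|u_i-u_j|\ge w\ge\gamma/2$ on some interval $J$. By \eqref{zeta}, $y=e\cdot(X_i-X_j)$ is then monotone on $J$, with $|\dot y|\ge w/2$. Using $y$ as the variable of integration, we find
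\begin{equation}\label{fast}
\int_J|K^\nr(X_i-X_j)|\,dt\le\frac Cw\int_{-1}^1\frac{dy}{\max(|y|,e^{-10H})}\le\frac{CH}w .
\end{equation}
Let $I\subset A$. Since $K^\nr$ is odd, the forces inside $I$ do not change $\sum_{i\in I}u_i$. We fix $C_3$ so large that \eqref{fast} gives the following property.
\begin{itemize}
\item[(P)] If $|u_i-u_j|\ge\gamma/2$ on $J$ for all $i\in I$ and $j\in A\setminus I$, then $\sum_{i\in I}u_i$ varies on $J$ by at most $Ck^2H/(N\gamma)\le\gamma/16$.
\end{itemize}

\medskip
\emph{A maximum principle.} Let $u_{(1)}\ge\dots\ge u_{(k)}$ be the ordered values, and set $S_0=0$ and $S_m=u_{(1)}+\dots+u_{(m)}$. These functions of time are continuous, and $S_k$ is constant. For $0<m<k$,
\begin{equation}\label{gap}
u_{(m)}-u_{(m+1)}=2S_m-S_{m-1}-S_{m+1}.
\end{equation}
We build a barrier from a concave envelope, as in the theory of sticky particles \cite{BG}. Let $(P_m)$ be the least concave majorant of the sequence $S_m(s)+\gamma m^2/2$ on $\{0,\dots,k\}$, and put $B_m=P_m-\gamma m^2/2$. Then $B_m\ge S_m(s)$. We call $m$ a \emph{contact index} if equality holds, which is the case for $0$ and $k$. Moreover,
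\begin{equation}\label{concave}
2B_m-B_{m-1}-B_{m+1}\ge\gamma,\qquad0<m<k,
\end{equation}
with equality if $m$ is not a contact index. We claim that, at all times,
\begin{gather}
S_m<B_m+\gamma/8\quad\text{for every }m,\label{upper}\\
S_m>B_m-\gamma/8\quad\text{for every contact index }m.\label{lower}
\end{gather}
Both statements are clear for $m=0$ and $m=k$.

Suppose that \eqref{upper} first fails at a time $t_1$, for an index $m$. Let $t_0<t_1$ be the last time before $t_1$ at which $S_m=B_m$. On $[t_0,t_1]$ we have $S_m\ge B_m$ and $S_{m\pm1}\le B_{m\pm1}+\gamma/8$. By \eqref{gap} and \eqref{concave}, the gap $u_{(m)}-u_{(m+1)}$ is at least $3\gamma/4$ there. The set of the $m$ highest labels is therefore constant on $[t_0,t_1]$, and (P) gives $S_m(t_1)-S_m(t_0)\le\gamma/16$. This is a contradiction.

Next, let $m$ be a contact index with $0<m<k$. As long as $S_m\ge B_m-\gamma/8$, we deduce from \eqref{gap}, \eqref{concave} and \eqref{upper} that
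\begin{equation}\label{persist}
u_{(m)}-u_{(m+1)}\ge\gamma/2 .
\end{equation}
Property (P) then gives $S_m\ge B_m-\gamma/16$. Hence \eqref{lower} and \eqref{persist} hold at all times.

The labels whose ranks lie in $(m,m']$, for two consecutive contact indices $m<m'$, will be called a \emph{class}. By \eqref{persist}, the classes do not depend on time, and different classes remain $\gamma/2$ apart. By \eqref{upper} and \eqref{lower},
\[
u_{(m+1)}\le B_{m+1}-B_m+\gamma/4,\qquad u_{(m')}\ge B_{m'}-B_{m'-1}-\gamma/4 .
\]
The equality case in \eqref{concave} shows that these two bounds differ by $(m'-m-1)\gamma+\gamma/2$. So the values $u_i$ of each class stay in a fixed interval of length at most $k\gamma$. Applying this to all $d$ coordinates gives $|\xi_i|\le U$, which is the first estimate in \eqref{groupest}.

\medskip
\emph{The entropy production.} We say that two labels belong to the same \emph{cell} if they belong to the same class for each coordinate. In that case $|v_{ij}|\le U$. For labels in different cells, \eqref{fast} holds on $[s,s']$ with $w=\gamma/2$. If in addition $|v_{ij}|\ge4\sqrt d\,U$, it holds with $w=|v_{ij}|/(2\sqrt d)$, for a suitable coordinate. Therefore, for $i$ and $j$ in different cells,
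\begin{equation}\label{cells}
(|v_{ij}|+U)\int_s^{s'}|K^\nr(X_i-X_j)|\,dt\le CH\frac U\gamma\le CHW .
\end{equation}

Define
\[
\Psi_i(t)=g(t,X_i,V_i)-g(t,X_i,V_i-\xi_i).
\]
Then $\dot\Psi_i-a(t,Z_i)\cdot\dot\xi_i$ is the difference between the values of
\[
\partial_tg+V_i\cdot\nabla_xg+\dot\zeta_i\cdot\nabla_vg
\]
at $(t,X_i,V_i)$ and at $(t,X_i,V_i-\xi_i)$, the coefficients $V_i$ and $\dot\zeta_i$ being the same in both. By \eqref{hypf} and \eqref{dta}, this difference is at most $CU\jap{v_i}^2(1+|\dot\zeta_i|)$. Hence
\begin{equation}\label{psi1}
\Big|\int_s^ta(r,Z_i)\cdot\dot\xi_i\,dr-\Psi_i(t)\Big|\le CU\tau\jap{v_i}^2 .
\end{equation}

Choose one initial position $x_*$ of the group, and one initial velocity in each cell. Let $\bar v_i$ be the velocity chosen in the cell of $i$, and put $\bar a_i=a(s,x_*,\bar v_i)$. We have
\[
\Psi_i(t)=\xi_i\cdot\int_0^1a(t,X_i,V_i-\lambda\xi_i)\,d\lambda,
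\]
and the arguments of $a$ in this integral are within $CU$ of $(s,x_*,\bar v_i)$. Thus
\begin{equation}\label{psi2}
|\Psi_i(t)-\xi_i(t)\cdot\bar a_i|\le CU^2\jap{v_i}^2 .
\end{equation}
Summed over $A$, the errors in \eqref{psi1} and \eqref{psi2} are at most $CWU^2\le CW^5H/N$. Finally, since $K^\nr$ is odd,
\[
\sum_{i\in A}\xi_i(t)\cdot\bar a_i=\frac1N\sum_{i<j\text{ in }A}(\bar a_i-\bar a_j)\cdot\int_s^tK^\nr(X_i-X_j).
\]
Pairs in the same cell do not contribute. For the other pairs,
\[
|\bar a_i-\bar a_j|\le C(\jap{v_i}+\jap{v_j})(|v_{ij}|+U),
\]
so \eqref{cells} bounds the sum by $CW^3H/N$. This completes the proof.
\end{proof}

\begin{remark}
The exponent in Theorem \ref{main} comes from \eqref{groupest}. A group of weight $H$ may produce entropy $H^6/N$ in one step, and we need this to be $O(H\tau)$. On the other hand, the groups are small only if $\tau\ll N^{-1/2}$ in the plane. The bound $C/|x|$ is essential to the method. For a repulsive force $|x|^{-\alpha}$ with $\alpha>1$, an encounter at distance $N^{-1/(\alpha-1)}$ already changes velocities by order one, and it costs only $O(\log N)$ in entropy.
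\end{remark}

\section{Propagation of chaos}\label{sec-chaos}

We now allow an arbitrary symmetric initial density $F_N^0$, and we write
\[
\HH_N^0=\HH(F_N^0|f_0^{\otimes N}).
\]
Let $F_N^k(t)$ be the law of the first $k$ particles at time $t$. Solutions which reach a collision may be continued in any measurable way.

\begin{theorem}\label{chaos}
Assume \eqref{hypK} and \eqref{hypf}, let $0<\theta<1/10$, and let $\GG=\GG(N^\theta)$ be given by Theorem \ref{main}. For $N$ large, every symmetric $F_N^0$ with $\HH_N^0\le N^\theta/4$ satisfies
\begin{equation}\label{ch1}
F_N^0(\GG^c)\le(\HH_N^0+1)N^{-\theta}.
\end{equation}
The law $\widetilde F_N(t)$ of $Z(t)$, conditioned on $Z(0)\in\GG$, satisfies
\begin{equation}\label{ch2}
\sup_{t\in[0,T]}\HH\big(\widetilde F_N(t)\,\big|\,f_t^{\otimes N}\big)\le C\big(\HH_N^0+\log N\big).
\end{equation}
Moreover, for $1\le k\le N$,
\begin{equation}\label{ch3}
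\sup_{t\in[0,T]}d_{TV}\big(F_N^k(t),f_t^{\otimes k}\big)\le\frac{\HH_N^0+1}{N^\theta}+C\sqrt{\frac{k(\HH_N^0+\log N)}N}.
\end{equation}
In particular, if $\HH_N^0=o(N^\theta)$, then chaos propagates on $[0,T]$, and $\sup_td_1(\mu_N(t),f_t)\to0$ in probability.
\end{theorem}

\begin{remark}
The theorem applies to $f_0^{\otimes N}$ conditioned on any symmetric event of probability at least $\exp(-o(N^\theta))$. One may prescribe the most likely occupation numbers of $o(N^\theta/\log N)$ cells of phase space, as in stratified sampling. One may also condition on the presence of tightly bound pairs. For independent data, \eqref{ch3} gives chaos for all $k=o(N/\log N)$.
\end{remark}

We first prove the two estimates on independent samples announced in \eqref{static}. In both, $t\in[0,T]$ is fixed, the points $(x_i,v_i)$ are iid with law $f_t$, and $\log N\le H\le N^{\theta'}$.

\begin{proposition}\label{prop-far}
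If $C_1$ is large enough, then \eqref{omf} holds with probability at least $1-e^{-20H}$.
\end{proposition}

\begin{proof}
Let $\Gamma_i=\frac1N\sum_{j\ne i}|K^\fr(x_{ij})|$. Given $x_i$, the terms of $H\Gamma_i$ are independent, nonnegative and bounded by $CH/(N\ell)=C$. Their sum has mean at most $CH$. So $\EE e^{H\Gamma_i}\le e^{CH}$, and $\max_i\Gamma_i\le C$ outside an event of probability $e^{-25H}$.

Next, put
\[
\bar K(x,y)=K^\fr(x-y)-K^\fr*\rho_t(x),\qquad G_i=\frac1N\sum_{j\ne i}\bar K(x_i,x_j).
\]
We show that $\sum_i|G_i|^2\le CH$ with high probability. Fix a coordinate vector $e$, and let $\epsilon_i$ be independent random signs, independent of the sample. Then $\sum_i\epsilon_i\,e\cdot G_i=\sum_{i<j}h(\omega_i,\omega_j)$, where $\omega_i=(x_i,\epsilon_i)$ and
\[
h(\omega,\omega')=\frac1N\,e\cdot\big(\epsilon\bar K(x,x')+\epsilon'\bar K(x',x)\big).
\]
This kernel is symmetric and centred in each variable. By \eqref{hypK} and Schur's test,
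\[
\sup_\omega\|h(\omega,\cdot)\|_{L^2}\le\frac{C\sqrt{\log N}}N,\qquad\|h\|_{L^2\to L^2}\le\frac CN,\qquad\|h\|_\infty\le\frac CH .
\]
Inequality \eqref{glz} with $y=30H$ gives a constant $C_4$ such that
\begin{equation}\label{rade}
\PP\Big(\Big|\sum_i\epsilon_i\,e\cdot G_i\Big|>C_4H\Big)\le C_0e^{-30H}.
\end{equation}

Choose $M\ge4C_4$ such that $\max_i|G_i|\le M$ on the event $\max_i\Gamma_i\le C$ found above. Suppose that the positions belong to this event and that $\sum_i(e\cdot G_i)^2\ge2M^2\lceil H\rceil$. We can then form $\lceil H\rceil$ disjoint blocks of labels, on each of which the sum of $(e\cdot G_i)^2$ lies between $M^2$ and $2M^2$. By symmetry and the Paley--Zygmund inequality, the signed sum over each block is at least $M/2$ with probability at least $3/32$. The signed sum over the remaining labels is nonnegative with probability at least $1/2$. Given such positions, the event in \eqref{rade} therefore has probability at least
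\[
\tfrac12(3/32)^{\lceil H\rceil}\ge e^{-3H}.
\]
So such positions have probability at most $C_0e^{-27H}$.

Now $F_i^\fr-E(t,x_i)-G_i=O(\ell)$, and $N\ell^2\le H$. Summing over the coordinates, we have shown that
\[
\sum_i|F_i^\fr-E(t,x_i)|^2\le CH
\]
outside an event of probability $e^{-24H}$ which depends only on the positions. Given the positions, the vectors $a(t,x_i,v_i)$ are independent. They are centred because $\int\nabla_vf\,dv=0$, and uniformly sub-Gaussian by \eqref{hypf} and the lower bound on $\rho$. Chernoff's bound gives $|Q^\fr|\le CH$ with conditional probability at least $1-e^{-25H}$.
\end{proof}

The second estimate is a cluster expansion for short times, of the type going back to \cite{Sin}.

\begin{proposition}\label{prop-near}
If $C_1$ is large enough, then $\PP_t(\Omega_t^\nr)\ge1-e^{-20H}$.
\end{proposition}

\begin{proof}
The condition on $d_1$ follows from \eqref{fg} with $D=2d$, after identifying $\T^d$ with $[0,1)^d$. It remains to prove \eqref{omn}.

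Let $\chi_{ij}\ge0$ be a symmetric function of two particles, invariant under translations in $x$, which vanishes unless they are linked. Put $\kappa=c_0/4$ and
\[
\|\chi\|=\int\chi_{12}\,e^{-\kappa(|v_1|^2+|v_2|^2)}\,dx_2\,dv_1\,dv_2 .
\]
We claim that, summing over all sets $A$ of at least two labels,
\begin{equation}\label{tree}
\sum_A\EE\Big[e^{\kappa W(A)}\one_{\{A\text{ connected}\}}\sum_{i<j\text{ in }A}\chi_{ij}\Big]\le CN^2\|\chi\| .
\end{equation}
For $b\le\tau$ and fixed velocities,
\begin{equation}\label{tube}
|\{x_j:b_{ij}\le b\}|\le Cb^{d-1}(b+\tau|v_{ij}|)\le Cb\tau\jap{v_i}\jap{v_j}.
\end{equation}
Let $\#A=k$. Fix a pair with $\chi_{ij}\neq0$, and a spanning tree of links which contains this pair. Integrate the positions along the tree. By \eqref{tube}, each of the other $k-2$ edges $\{p,q\}$ contributes $C\tau^2\jap{v_p}\jap{v_q}$. At a vertex of degree $n$ we use
\[
\jap v^ne^{\kappa\jap v^2}f_t\le C\,n!\,e^{-\kappa|v|^2}.
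\]
There are $(k-2)!/\prod_i(n_i-1)!$ trees with degrees $(n_i)$, there are at most $4^k$ degree sequences, and $\prod_in_i\le2^k$. Hence the sum of $\prod_in_i!$ over all trees is at most $8^k(k-2)!$. Since there are at most $N^k/k!$ sets $A$, the left-hand side of \eqref{tree} is at most
\[
N^2\|\chi\|\sum_{k\ge2}C^k(N\tau^2)^{k-2}.
\]
As $N\tau^2\to0$, the claim follows.

Take first for $\chi$ the indicator of a link. By \eqref{tree}, and the Gaussian tail of $f_t$ for singletons, all groups satisfy $W(A)\le C'H$ outside an event of probability $e^{-25H}$, if $C'$ is large.

Next, let $\Theta(A)\ge0$ be a function of the particles of $A$ alone. Assume that, for connected $A$ and some number $\Theta_*$,
\[
\Theta(A)\le Ce^{\kappa W(A)/2}\sum_{i<j\text{ in }A}\chi_{ij},\qquad
\Theta(A)\le\Theta_*W(A)\quad\text{if }W(A)\le C'H .
\]
Set $\beta(A)=\kappa\Theta(A)/(2\Theta_*)$ if $A$ is connected and $W(A)\le C'H$, and $\beta(A)=0$ otherwise. Then $e^{\beta(A)}-1\le\beta(A)e^{\kappa W(A)/2}$. We expand the product of the factors $1+(e^{\beta(A)}-1)$ over the groups, and bound it by the same expansion over all families of disjoint sets. By independence and \eqref{tree},
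\[
\EE\exp\Big(\sum_{\text{groups }A}\beta(A)\Big)\le\exp\Big(\sum_A\EE\big(e^{\beta(A)}-1\big)\Big)\le\exp\Big(\frac{CN^2\|\chi\|}{\Theta_*}\Big).
\]
Outside a further event of probability $e^{-25H}$, we therefore have
\begin{equation}\label{theta}
\sum_{\text{groups }A}\Theta(A)\le C\big(N^2\|\chi\|+\Theta_*H\big).
\end{equation}

We apply this twice. First let $\chi$ be the indicator of a critical pair, and let $\Theta(A)=W(A)^5$ if $A$ contains such a pair and $\Theta(A)=0$ otherwise. We may take $\Theta_*=CH^4$, and \eqref{tube} gives
\[
\|\chi\|\le C\Big(\frac\tau N+\frac{\ell\tau}{H^2}\Big)\le\frac{C\tau}N .
\]
The right-hand side of \eqref{theta} is at most $C(N\tau+H^5)\le CN\tau$.

Then let $\chi=\psi$ and $\Theta(A)=\sum_{i<j\text{ in }A}\psi_{ij}\le CW(A)^2\log N$. We may take $\Theta_*=CH\log N$. Summing \eqref{tube} over dyadic values of $b\le2\ell$ gives $\|\psi\|\le C\ell\tau$. The right-hand side of \eqref{theta} is at most $C(NH\tau+H^2\log N)\le CNH\tau$. This proves \eqref{omn}.
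\end{proof}

The proof of Theorem \ref{main} is now complete, and we can turn to correlated data.

\begin{proof}[Proof of Theorem \ref{chaos}]
Since $\PP_0(\GG^c)\le e^{-N^\theta}$, estimate \eqref{ch1} follows from \eqref{gibbs}. In particular $F_N^0(\GG)\ge1/2$, and \eqref{cond} gives
\[
\HH(\widetilde F_N(0)|f_0^{\otimes N})\le2(\HH_N^0+1).
\]
On $\GG$, let $Y^*=\sup_{t\le T}|Y_0(t)|$. By Theorem \ref{main},
\[
\PP_0\big(\GG\cap\{Y^*>C_*H\}\big)\le e^{-H}\qquad\text{for all }H\ge\log N,
\]
the event being empty when $H\ge N^\theta$. Integrating this tail gives
\[
\int_\GG e^{Y^*/(2C_*)}\,d\PP_0\le2\sqrt N .
\]
We apply the first inequality of \eqref{gibbs} to $\widetilde F_N(0)$, with $\varphi=Y^*/(2C_*)$ on $\GG$ and $\varphi=0$ elsewhere. This yields
\[
\int Y^*\,d\widetilde F_N(0)\le C(\HH_N^0+\log N),
\]
and \eqref{ch2} follows from \eqref{entid}.

The set $\GG$ is invariant under permutations of the labels, so $\widetilde F_N(t)$ is symmetric. Its distance in total variation to the law of $Z(t)$ is at most $F_N^0(\GG^c)$. Hence \eqref{ch3} follows from \eqref{ch1}, \eqref{ch2} and \eqref{pinsker}. The convergence of the empirical measure follows from \eqref{ch1} and the definition of $\GG$.
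\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} W. Braun, K. Hepp, The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles, Comm. Math. Phys. 56 (1977), 101--113.

\bibitem{BG} Y. Brenier, E. Grenier, Sticky particles and scalar conservation laws, SIAM J. Numer. Anal. 35 (1998), 2317--2328.

\bibitem{BDJ} D. Bresch, M. Duerinckx, P.-E. Jabin, A duality method for mean-field limits with singular interactions, arXiv:2402.04695.

\bibitem{CCH} J. A. Carrillo, Y.-P. Choi, M. Hauray, The derivation of swarming models: mean-field limit and Wasserstein distances, in Collective Dynamics from Bacteria to Crowds, Springer, 2014, 1--46.

\bibitem{Dob} R. L. Dobrushin, Vlasov equations, Funct. Anal. Appl. 13 (1979), 115--123.

\bibitem{DJ1} M. Duerinckx, P.-E. Jabin, A duality method for mean-field limits with singular interactions: The 2D Vlasov--Poisson equation and fluctuations, arXiv:2608.04104.

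\bibitem{DJ2} M. Duerinckx, P.-E. Jabin, Approximate Liouville flow method for mean field, arXiv:2612.40996.

\bibitem{FP} M. Feistl-Held, P. Pickl, On the mean-field limit for the Vlasov--Poisson system, preprint, 2025.

\bibitem{FW} X. Feng, Z. Wang, Modulated Gibbs measure and mean-field limit for 3D Vlasov--Poisson--Fokker--Planck equations, arXiv:2609.08640.

\bibitem{FG} N. Fournier, A. Guillin, On the rate of convergence in Wasserstein distance of the empirical measure, Probab. Theory Related Fields 162 (2015), 707--738.

\bibitem{GLZ} E. Gin\'e, R. Lata\l a, J. Zinn, Exponential and moment inequalities for $U$-statistics, in High Dimensional Probability II, Birkh\"auser, 2000, 13--38.

\bibitem{Hau} M. Hauray, Wasserstein distances for vortices approximation of Euler-type equations, Math. Models Methods Appl. Sci. 19 (2009), 1357--1384.

\bibitem{HJ1} M. Hauray, P.-E. Jabin, $N$-particles approximation of the Vlasov equations with singular potential, Arch. Ration. Mech. Anal. 183 (2007), 489--524.

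\bibitem{HJ2} M. Hauray, P.-E. Jabin, Particle approximation of Vlasov equations with singular forces: propagation of chaos, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 891--940.

\bibitem{HM} M. Hauray, S. Mischler, On Kac's chaos and related problems, J. Funct. Anal. 266 (2014), 6055--6157.

\bibitem{HL1} Z. He, Z. Lin, The mean-field limit for the three-dimensional Coulomb system with independent initial data, arXiv:2612.42283.

\bibitem{HL2} Z. He, Z. Lin, The Newtonian mean-field limit with independent initial data, arXiv:2612.43694.

\bibitem{HRB} C. Houdr\'e, P. Reynaud-Bouret, Exponential inequalities, with constants, for $U$-statistics of order two, in Stochastic Inequalities and Applications, Birkh\"auser, 2003, 55--69.

\bibitem{JW} P.-E. Jabin, Z. Wang, Mean field limit and propagation of chaos for Vlasov systems with bounded forces, J. Funct. Anal. 271 (2016), 3588--3627.

\bibitem{Kac} M. Kac, Foundations of kinetic theory, in Proc. Third Berkeley Symposium on Mathematical Statistics and Probability, vol. III, 1956, 171--197.

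\bibitem{LP} D. Lazarovici, P. Pickl, A mean field limit for the Vlasov--Poisson system, Arch. Ration. Mech. Anal. 225 (2017), 1201--1231.

\bibitem{NN} P. T. Nam, T. T. Nguyen, Propagation of chaos with singular potentials: A weighted duality approach, arXiv:2611.25687.

\bibitem{Ser} S. Serfaty, Mean field limit for Coulomb-type flows, with an appendix by M. Duerinckx and S. Serfaty, Duke Math. J. 169 (2020), 2887--2935.

\bibitem{Sin} Ya. G. Sinai, Construction of a cluster dynamics for the dynamical systems of statistical mechanics, Vestnik Moskov. Univ. Ser. I Mat. Meh. 29 (1974), 152--158.

\end{thebibliography}

\end{document}
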